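\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{propintro}{Proposition~\ref{count}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}

\title{A short proof of the Brady--Tran divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem with which Brady and Tran realized $r^\alpha$, for a dense set of $\alpha\geq 2$, and $r^n\log(r)$ as divergence functions of finitely presented groups. The lower bound becomes a count. A parity argument finds many vertices on any path that goes around a ball, and Britton's lemma shows that these vertices are far apart.
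\end{abstract}

\maketitle

\section{Introduction}

The divergence of a group records how long a path must be if it joins two points at distance $r$ from the identity while staying out of a ball of comparable radius. Gersten \cite{Ger} introduced this quasi-isometry invariant and found CAT(0) groups for which it is quadratic. Polynomial divergence of every degree was realized by Macura \cite{Mac02,Mac13} and by Behrstock--Dru\c{t}u \cite{BD}.

Brady and Tran \cite{BT} found the first finitely presented groups whose divergence is neither polynomial nor exponential. They start from an element $c$ whose $n$th power has length about $f(n)$, and they build a tower $G_1<G_2<\cdots$ of HNN extensions with stable letters $a_2,a_3,\dots$. Their Main Theorem says that $\cyc{a_m}$ has divergence $r^{m-1}f(r)$ in $G_m$, and that so does $G_m$ itself when $m\geq 3$. From it they obtain the divergence functions $r^\alpha$ and $r^n\log(r)$, thick groups of intermediate divergence, and Morse elements that are not contracting. We give a new proof of the whole theorem.

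The difficult part is the lower bound. The proofs in \cite{Mac13} and \cite{BT} cut a detour along the hyperplanes of the last stable letter and apply induction to the pieces. These pieces may leave the subgroup in which the next family of hyperplanes separates. One must therefore replace excursions by short-cuts, deal with short-cuts that enter the forbidden ball, and carry a larger class of ``corners'' through the induction. The related construction in \cite{BT2} is also treated by means of corners. In our proof the detour is never cut or altered. We show directly that it has to visit many well separated points.

\begin{propintro}
Let $m\geq2$ and $s,p,q\geq1$ be integers. An edge path from $a_m^{-p}$ to $a_m^q$ outside the open ball $B(e,2m^2s)$ contains $s^{m-1}$ vertices at pairwise distance at least $f(s)$. In particular, its length is at least $(s^{m-1}-1)f(s)$.
\end{propintro}

Here $f$ is normalized as in Section~\ref{defs}. The proof has two ingredients: a parity identity satisfied by a mod~$2$ filling of the detour (Lemma~\ref{parity}), and a distance estimate for a simple class of words (Lemma~\ref{sep}). The only outside facts we use are Britton's lemma, in its Bass--Serre form, and the simple connectivity of a Cayley complex.

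Several ideas come from earlier work. The rays that we follow have the shape of Macura's raising rays \cite{Mac13}. Extending a path inside the support of a mod~$2$ chain is a combinatorial version of the geodesic extension property of Bestvina--Kleiner--Sageev \cite[Lemma~3.1]{BKS}. Our upper bound is the comb construction of \cite{BT}, with the estimates simplified by a height function. Lemma~\ref{isom} and the ray used for the quadratic lower bound in $G_2$ are also from \cite{BT}. Everything we need from these sources is proved below.

\section{Definitions and statement of the main result}\label{defs}

We use the definitions of \cite{BT}.

\begin{conv}
For positive functions on $(0,\infty)$, we write $g_1\preceq g_2$ if there are $A,B>0$ with $g_1(r)\leq g_2(Ar)+Br$ for all large $r$. We write $g_1\sim g_2$ if also $g_2\preceq g_1$. In a Cayley graph, $B(e,r)$ and $S(e,r)$ denote the open ball and the sphere about the identity.
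\end{conv}

\begin{defn}[Group divergence]
Let $\Gamma$ be a Cayley graph of $G$ and let $0<\rho\leq1$. Measure the distance between points of $S(e,r)$ in the path metric of $\Gamma- B(e,\rho r)$, and let $\delta_\rho(r)$ be the supremum of the finite values so obtained. We write $\Div_G\sim g$ if $\delta_\rho\sim g$ for all sufficiently small $\rho$.
\end{defn}

\begin{defn}[Cyclic subgroup divergence]
Suppose that $a$ is a generator of $G$ and that the line $\alpha$ labeled by $a$, with $\alpha(0)=e$, is an $(L,C)$--quasi-geodesic. Then $\Div^G_{\cyc a}(r)$ is the infimum of the lengths of paths from $\alpha(-r)$ to $\alpha(r)$ outside $B(e,r/L-C)$.
\end{defn}

\begin{main}[Brady--Tran]
Let $H$ be a finitely presented group with finite generating set $T$, and let $\cyc c\neq H$ be an infinite cyclic subgroup. Suppose that $f\colon(0,\infty)\to(0,\infty)$ is non-decreasing and that, for some $K>0$ and all integers $n\geq1$,
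\[
f(n)/K-K\;\leq\;|c^n|_T\;\leq\;Kf(n)+K .
\]
With $\Z^2=\langle a_0,a_1\mid a_0a_1=a_1a_0\rangle$ and $\cyc b\cong\Z$, put
\[
G_1=\bigl(H\ast_{\cyc{c=a_0a_1^{-1}}}\Z^2\bigr)\times\cyc b,\qquad
G_m=\langle G_{m-1},a_m\mid a_m^{-1}a_0a_m=a_{m-1}\rangle\quad(m\geq2).
\]
Then every $G_m$ is finitely presented and one-ended, $\cyc{a_m}$ is undistorted in $G_m$, and the divergences are as follows, up to $\sim$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $\Div^{G_m}_{\cyc{a_m}}$ & $\Div_{G_m}$\\
\hline\hline
$2$ & $rf(r)$ & $r^2$\\
\hline
$\geq3$ & $r^{m-1}f(r)$ & $r^{m-1}f(r)$\\
\hline
\end{tabular}
\end{center}
\end{main}

Finite presentability is clear, and undistortion follows from \eqref{height} below. Corollary~\ref{uppercor} gives one-endedness and the upper bounds on $\Div_{G_m}$. The lower bounds are Corollary~\ref{lowercor} for $m\geq3$ and Proposition~\ref{quad} for $m=2$. Proposition~\ref{cyclic} computes the divergence of $\cyc{a_m}$.

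For each function $g$ in the table we have $Ag(r)\leq g(Ar)$ when $A\geq1$, so constant factors do not affect our estimates. We may assume $c\in T$. Both $f(n)$ and $|c^n|_T$ are bounded away from $0$ for $n\geq1$. After rescaling $f$ and changing $K$, we may therefore assume
\begin{equation}\label{norm}
f(n)\leq|c^n|_T\leq Kf(n),\quad\text{and hence}\quad 0<f(n)\leq n\qquad(n=1,2,\dots).
\end{equation}

\section{Algebraic and geometric properties of $G_m$}

Fix $m\geq1$. For $1\leq k\leq m$, let $\Gamma_k$ be the Cayley graph of $G_k$ with respect to $S_k=T\cup\{b,a_0,\dots,a_k\}$. We write $d$ and $|\cdot|$ for distance and word length in $\Gamma_m$, and $\ell$ for the length of a path.

There is a homomorphism $\pi\colon G_m\to\Z^2$ that kills $H$ and sends every $a_i$ to $(1,0)$ and $b$ to $(0,1)$. The \emph{height} $h(g)$ is the sum of the coordinates of $\pi(g)$. Then
\begin{equation}\label{height}
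|g|\;\geq\;\|\pi(g)\|_1\;\geq\;|h(g)| .
\end{equation}
In particular, every line labeled by a single $a_i$ is a geodesic.

For $k\geq2$, let $\mathcal T_k$ be the Bass--Serre tree of the HNN extension $G_k$ (see \cite{Serre}). Its vertices are the cosets $gG_{k-1}$, and the coset $g\cyc{a_0}$ is an edge from $gG_{k-1}$ to $ga_kG_{k-1}$. The graph $\Gamma_k$ projects to $\mathcal T_k$: the $a_k$--edge starting at $g$ maps to $g\cyc{a_0}$, and edges with other labels are collapsed. A \emph{pinch} is a subword $a_k^{-1}wa_k$ with $w\in\cyc{a_0}$, or $a_kwa_k^{-1}$ with $w\in\cyc{a_{k-1}}$, where $w$ is a word in $S_{k-1}$. We use Britton's lemma in the following form.

\begin{quote}
A path in $\Gamma_k$ whose label has no pinch projects to a geodesic in $\mathcal T_k$. Any path in $\Gamma_k$ with endpoints over the same two vertices crosses all edges of this geodesic, and the first crossings occur in order.
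\end{quote}
A path that crosses the edge $g\cyc{a_0}$ passes through a vertex of the coset $g\cyc{a_0}$.

\begin{lem}\label{isom}
For $k\geq2$, the inclusion $\Gamma_{k-1}\subset\Gamma_k$ is isometric.
\end{lem}

\begin{proof}
A word in $S_k$ that involves $a_k$ and represents an element of $G_{k-1}$ contains a pinch. Its middle part $w$ equals $a_0^p$ or $a_{k-1}^p$, so $w$ has at least $|p|$ letters by \eqref{height}. Replacing the pinch by $a_{k-1}^p$ or $a_0^p$, respectively, shortens the word.
\end{proof}

The next definition describes the labels of the paths that will lead us to a detour.

\begin{defn}[Admissible words]
Consider freely reduced words in $a_1,\dots,a_m$; the letter $a_0$ is excluded. The \emph{index} of $a_i^{\pm1}$ is $i$, and a \emph{syllable} is a maximal power of one letter. A word is \emph{admissible} if every letter whose index exceeds that of the preceding letter is positive. A syllable is a \emph{record} if its index exceeds the indices of all earlier syllables.
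\end{defn}

Subwords of admissible words are admissible, and the first syllable of a nonempty word is always a record.

\begin{lem}\label{sep}
Let $u$ and $v$ be admissible words, and let $u$ have a record syllable of length $n\geq1$. Suppose that $v$ is empty, or that it begins with a positive letter of greater index than the first letter of $u$. Then
\[
d\bigl(u\cyc{a_0},v\cyc{a_0}\bigr)\geq f(n).
\]
In particular, $u\cyc{a_0}\neq v\cyc{a_0}$.
\end{lem}

\begin{proof}
We induct on the largest index $k$ occurring in $u$ or $v$. By Lemma~\ref{isom}, it suffices to bound the length of an edge path $\eta$ in $\Gamma_k$ from $u\cyc{a_0}$ to $v\cyc{a_0}$.

If $k=1$, then $u=a_1^{\pm n}$ and $v$ is empty. The retraction $G_1\to H$ that kills $a_0$ and $b$ sends $a_1$ to $c^{-1}$ and does not increase word length. So $\ell(\eta)\geq|c^n|_T\geq f(n)$.

Let $k\geq2$, and suppose that $u$ begins with a letter of index $k$. Then $v$ is empty, and the record is the first syllable of $u$. All later letters of index $k$ are positive. A pinch in $u$ would thus have the form $a_k^{-1}wa_k$, with $w$ a nonempty admissible word in lower indices. But $w\notin\cyc{a_0}$ by induction. So $u$ has no pinch, and $\ell(\eta)\geq n\geq f(n)$.

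Now suppose that $u$ begins with a letter of lower index. Then all letters of index $k$ in $u$ and $v$ are positive. Let $u_0$ and $v_0$ be the longest prefixes of $u$ and $v$ not involving $a_k$. The inductive hypothesis applies to them, so $u_0^{-1}v_0\notin\cyc{a_0}$. The only possible pinch in $u^{-1}v$ is $a_k^{-1}u_0^{-1}v_0a_k$, so there is none. Hence $\eta$ crosses every edge of $\mathcal T_k$ crossed by $u$ or $v$, and these edges are distinct. If the given record has index $k$, then $\ell(\eta)\geq n\geq f(n)$. Otherwise it is a record of $u_0$. The path $\eta$ meets the coset $u_0\cyc{a_0}$, because either $u=u_0$ or $u$ crosses the edge $u_0\cyc{a_0}$. Likewise $\eta$ meets $v_0\cyc{a_0}$. By induction, $\ell(\eta)\geq f(n)$.
\end{proof}

\section{The divergence of $G_m$}

\subsection{The upper bound}

For an integer $n\neq0$, consider the half-space
\[
U_n=\{g\in G_m : h(g)/n\geq1\}.
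\]
We say that an edge path lies in a set if its vertices do. By \eqref{height}, paths in $U_n$ avoid $B(e,|n|)$.

\begin{lem}\label{rungs}
Let $n\neq0$ be an integer.
\begin{enumerate}
\item For $1\leq k\leq m$, some path $P_k$ in $U_n$ joins $a_0^n$ to $a_k^n$ and has length at most $(3|n|)^{k-1}|c^n|_T$.
\item For $t\in S_m^{\pm1}$, some path $E_t$ in $U_n\cup tU_n$ joins $a_0^n$ to $ta_0^n$ and has length at most $1+\max\{4|n|,(3|n|)^{m-2}|c^n|_T\}$.
\item Some path of length $4|n|$ joins $a_0^n$ to $a_0^{-n}$ outside $B(e,|n|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $a_1^n=a_0^nc^{-n}$, we can take $P_1$ inside $a_0^nH$. Suppose that $k\geq2$ and that $P_{k-1}$ has been built. Define $E_{a_k}$ by following the edge from $a_0^n$ to $a_0^na_k=a_ka_{k-1}^n$, and then the translate $a_kP_{k-1}$ backwards to $a_ka_0^n$. Now $|n|$ translates of $E_{a_k}$ by powers of $a_k$ join $a_0^n$ to $a_k^na_0^n$. They lie in the sets $a_k^iU_n$ with $i$ between $0$ and $n$, and these sets are contained in $U_n$. Appending the path labeled $a_0^{-n}$ gives $P_k$, and
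\[
\ell(P_k)\leq|n|\bigl(\ell(P_{k-1})+2\bigr)\leq3|n|\,\ell(P_{k-1}).
\]
This proves (1), and also (2) for $t=a_k$ with $k\geq2$.

For $t\in S_1$, let $V\subset U_n$ be the path from $a_0^n$ to $b^n$ labeled $b^na_0^{-n}$. Follow $V$, then the edge from $b^n$ to $b^nt=tb^n$, then $tV$ backwards. This is $E_t$. For inverses, let $E_{t^{-1}}$ be $t^{-1}E_t$ backwards.

For (3), take the path labeled $b^na_0^{-2n}b^{-n}$ and apply \eqref{height}.
\end{proof}

\begin{prop}\label{upper}
For integers $r\geq1$, any two vertices of $S(e,r)$ are joined outside $B(e,r/2)$ by a path of length $O\bigl(r^2+r^{m-1}f(r)\bigr)$.
\end{prop}

\begin{proof}
Let $x=t_1\cdots t_r$ be a vertex of $S(e,r)$, where $t_i\in S_m^{\pm1}$. One of the two $a_0$--rays from $x$ misses $B(e,r/2)$. Otherwise this ball would contain two points on opposite sides of $x$ along a geodesic, each more than $r/2$ from $x$, which is impossible. Choose $n=\pm2r$ so that $xa_0^n$ is on a ray that misses the ball.

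The paths $t_1\cdots t_{i-1}E_{t_i}$, for $1\leq i\leq r$, together join $a_0^n$ to $xa_0^n$. Each prefix of $x$ has $|h|\leq r$, so $|h|\geq r$ along these paths. Since $|c^n|_T\leq 2|c^r|_T\leq2Kf(r)$, their total length is $O\bigl(r^2+r^{m-1}f(r)\bigr)$. Thus $x$ is joined to $a_0^{2r}$ or to $a_0^{-2r}$ within the required bound. These two points are joined by Lemma~\ref{rungs}(3).
\end{proof}

\begin{cor}\label{uppercor}
Every $G_m$ is one-ended. For $\rho\leq1/3$, we have $\delta_\rho\preceq r^2$ if $m=2$, and $\delta_\rho\preceq r^{m-1}f(r)$ if $m\geq3$.
\end{cor}

\begin{proof}
The group is infinite. For an integer $r\geq1$, every unbounded component of $\Gamma_m-B(e,r)$ contains a vertex of $S(e,2r)$, so there is only one such component. For real $r\geq3$, slide points of $S(e,r)$ to $S(e,\lfloor r\rfloor)$ and note that $\lfloor r\rfloor/2\geq r/3$. The bounds now follow from Proposition~\ref{upper} and the inequalities $f(1)\leq f(n)\leq n$.
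\end{proof}

\subsection{The lower bound}

\subsubsection{Strategy}
Let $m\geq2$ and $p,q\geq1$. Let $\gamma$ be an edge path from $a_m^{-p}$ to $a_m^q$, and let $\sigma$ be the segment of the $a_m$--line with the same endpoints. A filling of the loop $\gamma\cup\sigma$ singles out a finite set of marked edges. A path of marked edges can always be continued until it reaches $\gamma$, and a marked $a_k$--segment with $k\geq2$ has a marked $a_{k-1}$--edge at each interior vertex off $\gamma$. Starting on $\sigma$, we branch $s$ ways, $m-1$ times over. This leads to $s^{m-1}$ vertices of $\gamma$, and Lemma~\ref{sep} keeps them apart.

\subsubsection{Details}
Given a set of marked edges and a vertex $x$, let $\In_k(x)\in\Z/2$ be $1$ when the $a_k$--edge ending at $x$ is marked, and $0$ otherwise. Define $\Out_k(x)$ in the same way for the $a_k$--edge starting at $x$. Put $\In_{m+1}=0$.

\begin{lem}\label{parity}
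One can mark finitely many edges with labels in $\{a_1,\dots,a_m\}$, including all edges of $\sigma$, so that every vertex $x$ not on $\gamma$ satisfies
\begin{equation}\label{par}
\In_k(x)+\Out_k(x)=\In_{k+1}(x)\qquad(1\leq k\leq m).
\end{equation}
\end{lem}

\begin{proof}
Present $G_m$ by relators for $G_1$ in the generators $S_1$, together with the relations $a_0a_k=a_ka_{k-1}$ for $2\leq k\leq m$. Call the corresponding cells of the Cayley complex \emph{$k$--squares}. The complex is simply connected, so there is a finite set $D$ of $2$--cells with $\partial D=\gamma+\sigma$ modulo $2$. Mark the edges of $\sigma$, and mark the $a_{k-1}$--side of each $k$--square in $D$. Every $a_{k-1}$--edge is a side of exactly one $k$--square, so its mark tells whether that square is in $D$.

Let $2\leq k\leq m$, and let $\varepsilon$ be the $a_k$--edge ending at $x$. It is not an edge of $\gamma$. It lies on two $k$--squares, namely those whose $a_{k-1}$--sides are the two $a_{k-1}$--edges at $x$. If $k<m$, it also lies on one $(k+1)$--square. It lies on no other $2$--cell. Comparing the coefficients of $\varepsilon$ in $\partial D=\gamma+\sigma$ gives
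\[
\In_{k-1}(x)+\Out_{k-1}(x)=\In_k(x),
\]
where the right side comes from the $(k+1)$--square if $k<m$, and from $\sigma$ if $k=m$. Finally, $\In_m(x)=\Out_m(x)$ because $x$ is not an endpoint of $\sigma$.
\end{proof}

Fix such a marking.

\begin{defn}[Marked rays]
Let $\varepsilon$ be a marked edge incident to a vertex $x\notin\gamma$. The \emph{marked ray} from $x$ along $\varepsilon$ begins with $\varepsilon$ and continues by the following rule until it first meets $\gamma$. Suppose that it reaches $y\notin\gamma$ along an $a_k$--edge. If the other $a_k$--edge at $y$ is marked, go straight on. If not, then $\In_{k+1}(y)=1$ by \eqref{par}. Let $l>k$ be the largest index with $\In_l(y)=1$. Then $\Out_l(y)=1$ by \eqref{par}, and we leave $y$ along the outgoing $a_l$--edge.
\end{defn}

The syllables of a marked ray have strictly increasing indices, and all syllables after the first are positive. So its label is admissible and has at most $m$ syllables, each a record. The ray does reach $\gamma$, since each syllable is a geodesic and only finitely many edges are marked.

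\begin{prop}\label{count}
Let $s\geq1$ be an integer. If $\gamma$ avoids $B(e,2m^2s)$, then it contains $s^{m-1}$ vertices at pairwise distance at least $f(s)$. In particular, $\ell(\gamma)\geq(s^{m-1}-1)f(s)$.
\end{prop}

\begin{proof}
We prove the following by induction on $j$, for $0\leq j\leq m-1$. The proposition is the case in which $j=m-1$, $x=e$, and $\varepsilon$ is the edge from $e$ to $a_m$.

\smallskip
\noindent\emph{Claim. Let $x$ be a vertex with $d(x,\gamma)\geq2ms(j+1)$, and let $\varepsilon$ be a marked edge of index greater than $j$ incident to $x$. Then there are $s^j$ paths from $x$ to $\gamma$, each beginning with $\varepsilon$, such that
\begin{enumerate}
\item each label is admissible and has a record syllable of length at least $s$;
\item the terminal vertices are at pairwise distance at least $f(s)$.
\end{enumerate}}

\smallskip
The marked ray from $x$ along $\varepsilon$ has length at least $2ms$, so one of its syllables has length at least $2s$. If $j=0$, this ray is the required path.

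Let $j\geq1$. Take the first syllable of length at least $2s$, and let $k$ be its index, so that $k>j\geq1$. Consider the $s$ vertices reached after $s,s+1,\dots,2s-1$ edges of this syllable. Each such vertex $y$ is within $2ms$ of $x$, so $d(y,\gamma)\geq2msj$. Both $a_k$--edges at $y$ are marked, so \eqref{par} provides a marked $a_{k-1}$--edge at $y$. The inductive hypothesis gives $s^{j-1}$ paths from $y$ to $\gamma$ that begin with this edge. Precede each of them by the part of the ray from $x$ to $y$. The index drops at $y$, and the syllable ending at $y$ is a record of length at least $s$. So we have $s^j$ paths satisfying (1).

Two paths that leave the ray at the same vertex satisfy (2) by induction. If they leave at different vertices, name these $y$ and $ya_k^i$ with $i>0$. The terminal vertices are then $yu$ and $ya_k^iu'$, where $u$ and $u'$ satisfy (1) and begin with letters of index $k-1$. Lemma~\ref{sep}, applied to $u$ and $v=a_k^iu'$, shows that they are at distance at least $f(s)$.
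\end{proof}

\begin{cor}\label{lowercor}
If $m\geq2$ and $\rho\leq1/3$, then $r^{m-1}f(r)\preceq\delta_\rho$.
\end{cor}

\begin{proof}
For large $r$, the two points of the $a_m$--line at distance $r$ from $e$ can be joined outside $B(e,\rho r)$, by Proposition~\ref{upper}. Any path that does so can be extended along the line to $a_m^{\pm\lceil r\rceil}$ at a cost of at most $2$. Apply Proposition~\ref{count} with $s=\lfloor\rho r/(2m^2)\rfloor$.
\end{proof}

For $m=2$ a different ray gives a better bound. This is the only place where we need $\cyc c\neq H$.

\begin{prop}\label{quad}
If $m=2$ and $\rho\leq1/3$, then $r^2\preceq\delta_\rho$.
\end{prop}

\begin{proof}
Choose $t\in T-\cyc c$. We first check that
\begin{equation}\label{twist}
|a_1^ita_0^j|\geq|j|\qquad\text{for all } i,j\in\Z.
\end{equation}
By Lemma~\ref{isom} we may work in $G_1$. Killing $b$ gives the HNN extension $\langle H,a_0\mid a_0^{-1}ca_0=c\rangle$, in which $a_1=c^{-1}a_0$. There our element equals $a_0^i(c^{-i}t)a_0^j$, and $c^{-i}t\notin\cyc c$. By Britton's lemma, every word for it has at least $|i|+|j|$ stable letters. Each generator in $S_1$ contributes at most one, which proves \eqref{twist}.

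Put $g=a_2t$, and let $\beta$ be the ray from $e$ labeled $a_2ta_2t\cdots$. It has no pinch, so it projects to a geodesic ray in $\mathcal T_2$ with edges $g^i\cyc{a_0}$, $i\geq0$. Let $R\geq4$, and let $\eta$ be an edge path outside $B(e,R)$ from a vertex of $\cyc{a_0}$ to a vertex of $\beta$. The part of $\beta$ up to that vertex has at least $R/2$ letters $a_2$. So $\eta$ crosses the edges $g^i\cyc{a_0}$ for $0\leq i\leq R/4$. Say that it first crosses the $i$th one from $g^ia_0^{n_i}$ to $g^ia_2a_1^{n_i}$. By \eqref{twist}, the subpath between the first crossings of edges $i-1$ and $i$ has length at least
\[
|a_1^{-n_{i-1}}ta_0^{n_i}|\;\geq\;|n_i|\;\geq\;R-2i\;\geq\;R/2 .
\]
These subpaths do not overlap, so $\ell(\eta)\geq\lfloor R/4\rfloor R/2$.

For large $r$, take one point of $S(e,r)$ on $\beta$ and one on the $a_0$--line. They can be joined outside $B(e,\rho r)$ by Proposition~\ref{upper}. Moving them to adjacent vertices and taking $R=\rho r$ gives the result.
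\end{proof}

\section{Geodesic divergence}

The remaining column of the table follows from the same estimates.

\begin{prop}\label{cyclic}
For $m\geq2$, we have $\Div^{G_m}_{\cyc{a_m}}\sim r^{m-1}f(r)$.
\end{prop}

\begin{proof}
The line $\alpha$ labeled by $a_m$ is a geodesic in $\Gamma_m$, so we take $L=1$ and $C=0$. Let $n=\lceil r\rceil$. The segments of $\alpha$ from $\alpha(\pm r)$ to $a_m^{\pm n}$ have length less than $1$ and avoid $B(e,r)$. By Lemma~\ref{rungs}(1) and (3), we can travel from $a_m^{-n}$ to $a_0^{-n}$, then to $a_0^n$, then to $a_m^n$, without entering $B(e,n)$. The length of this path is at most $2K(3n)^{m-1}f(n)+4n$, which gives the upper bound. The lower bound is Proposition~\ref{count} with $s=\lfloor r/(2m^2)\rfloor$.

The same bounds hold for any finite generating set containing $a_m$ and any quasi-geodesic constants, since the word metrics are bi-Lipschitz equivalent. Indeed, Proposition~\ref{count} applies to paths avoiding any ball of radius linear in $r$. For the upper bound, first run along $\alpha$ out to $a_m^{\pm Nn}$, where $N$ is a sufficiently large constant.
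\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}
The proof of Proposition~\ref{count} does not need the factor $\cyc b$ or the hypothesis $\cyc c\neq H$. With $G_1$ replaced by $\Z^2$ and $f(n)=n$, it also reproves Macura's lower bound $r^m$ for the groups of \cite{Mac13}.
\end{rem}

\end{document}
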